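# A universal below-average bias of entropy production in non-equilibrium steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy produced by a microscopic system fluctuates about its average, and in long observations neither side is preferred. It has been proposed that at finite times every steady-state current favours values below its average. In this paper we show that this is false in general, and prove a universal law in its place. For every stationary overdamped diffusion or Markov jump process, the entropy production spends on average at most half of an observation window above its mean, provided that the mean entropy produced in the window is at most $k_B/2$. The inequality is strict unless the entropy production is a Brownian motion with drift. It needs no assumption of linearity or weak driving. A similar law holds for measurements of exponentially distributed duration, up to $4k_B/3$. Counterexamples show that the choice of current, the limit on dissipation and the average over the window are all necessary.

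---

Heat, work and entropy production in small systems are random quantities, and stochastic thermodynamics supplies constraints on them that hold regardless of the model [1]. In a Markovian steady state with entropy production rate $\sigma$, any current $J$ with non-zero mean obeys [2,3]

$$
\frac1t\ln\big\langle e^{-\zeta\sigma tJ/\langle J\rangle}\big\rangle\ \ge\ -\sigma\zeta(1-\zeta) \tag{1}
$$

for real $\zeta$, where we set $k_B=1$. This bound contains the thermodynamic uncertainty relation [4], which limits the size of fluctuations. Their direction is measured by the fraction of time spent above the average,

$$
T_+=\frac1t\int_0^t\Theta\big(J(s)-\langle J(s)\rangle\big)\,ds ,\qquad \Theta(0)=0 . \tag{2}
$$

Barato *et al.* showed that $T_+$ follows the arcsine law as $t\to\infty$, so that $\langle T_+\rangle\to1/2$ [5].

Much less is known about the direction at finite times. General results on entropy production concern its infima and stopping times [6], its stochastic evolution [7], its tails [8,9] and the probability that it is negative [10]. Salazar derived from the fluctuation theorem a tight lower bound on its skewness, but that bound is negative [11]. The skewness of long-time currents in jump processes was studied in Refs. [12,13], and negative values are reported in Ref. [13]. None of these results determines the sign of $\langle T_+\rangle-1/2$.

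This question was raised by Manikandan *et al.* [14]. They observed $\langle T_+\rangle<1/2$ for entropy production in an optical-trap experiment and in several models, with a minimum at an intermediate time. They argued from Eq. (1) that every current with positive mean is positively skewed, and that below-average values prevail at all finite times. However, an inequality between two power series fixes only the sign of the first coefficient in which they differ. In Eq. (1) this is in general the variance, so the argument leaves the third cumulant undetermined.

In this paper we prove that the bias observed in Ref. [14] is universal for entropy production, up to an explicit amount of dissipation. To our knowledge this is the first general finite-time theorem on its sign. We also show that the unrestricted statement fails, even in the model used for the experiment.

We consider two classes of stationary processes with $0<\sigma<\infty$. The first consists of non-exploding overdamped diffusions on $\mathbb R^d$ or a torus, with generator

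$$
L=p^{-1}\nabla\cdot(pD\nabla)+\boldsymbol\nu\cdot\nabla,\qquad \nabla\cdot(p\boldsymbol\nu)=0 . \tag{3}
$$

Here $p>0$ is the stationary density, $\boldsymbol\nu$ is the mean local velocity, and $D(\mathbf x)$ is a bounded, positive definite diffusion matrix. All three are smooth. The total entropy production is the Stratonovich current $\Sigma_t=\int_0^t\mathbf d\circ d\mathbf x$ with $\mathbf d=D^{-1}\boldsymbol\nu$. Its local rate is $v=\boldsymbol\nu\cdot\mathbf d$, and $\sigma=\langle v\rangle$.

The second class consists of irreducible jump processes on finitely many states. They have stationary law $\pi_i$ and rates $\Gamma_{ij}$, with $\Gamma_{ij}>0$ exactly when $\Gamma_{ji}>0$. A jump $i\to j$ adds $a_{ij}=\ln(\pi_i\Gamma_{ij}/\pi_j\Gamma_{ji})$ to $\Sigma_t$.

Our central result is that, for every process in either class and $J=\Sigma$,

$$
\boxed{\ \langle T_+\rangle\le\tfrac12\qquad\text{whenever}\qquad 0<\sigma t\le\tfrac12 .\ } \tag{4}
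$$

Our second result concerns a measurement stopped at an independent, exponentially distributed time $\mathcal T$:

$$
P(\Sigma_{\mathcal T}>\sigma\mathcal T)\le P(\Sigma_{\mathcal T}<\sigma\mathcal T)\qquad\text{whenever}\qquad 0<\sigma\langle\mathcal T\rangle\le\tfrac43 . \tag{5}
$$

Both inequalities are strict, except for diffusions with constant $v$. In that case $\Sigma_t$ is a Brownian motion with drift [7], and equality holds.

We now give the proof, leaving three of its ingredients to the supplemental material. We choose the unit of time so that $t=1$ or $\langle\mathcal T\rangle=1$, and write $m=\sigma$ for the mean entropy produced. For $u>0$ let

$$
\zeta=\tfrac12+iu,\qquad n=|\zeta|^2,\qquad \Lambda=\sigma n .
$$

On this line the Lebowitz–Spohn symmetry [15] makes the tilted generator self-adjoint. For diffusions it is a magnetic Schrödinger operator, an instance of the correspondence developed in Ref. [16]. As shown in Secs. I and II, there is therefore a probability measure $\mu_u$ on $[0,\infty)$ with

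$$
\langle e^{-\zeta\Sigma_s}\rangle=\int e^{-\lambda s}\,d\mu_u(\lambda),\qquad \int\lambda\,d\mu_u\le\Lambda . \tag{6}
$$

It is the point mass at $\Lambda$ exactly for diffusions with constant $v$.

For a smooth bounded function $g$ on $[0,\infty)$, define

$$
\mathcal J_u[g]=\int g\,d\mu_u-g(\Lambda),\qquad
g^{[2]}(\lambda)=\frac{g(\lambda)-g(\Lambda)-g'(\Lambda)(\lambda-\Lambda)}{(\lambda-\Lambda)^2}.
$$

If $g^{[2]}\ge0$, then $g$ lies above its tangent at $\Lambda$. Since $g$ is bounded, that tangent has non-positive slope. Equation (6) then gives

$$
g^{[2]}\ge0\quad\Longrightarrow\quad\mathcal J_u[g]\ge0 . \tag{7}
$$

If $g^{[2]}>0$, the conclusion is strict unless $\mu_u$ is the point mass at $\Lambda$.

Next we express the bias $b(s)=P(\Sigma_s<\sigma s)-P(\Sigma_s>\sigma s)$ through $\mathcal J_u$. As $U\to\infty$, the integral $\pi^{-1}\int_0^U\mathrm{Re}\,(e^{\zeta x}/\zeta)\,du$ tends to $(1+\operatorname{sgn}x)/2$. It is bounded by a constant times $e^{x/2}$, uniformly in $U$ and $x$. We put $x=\sigma s-\Sigma_s$ and average over trajectories and over $s$, using dominated convergence and $\langle e^{-\Sigma_s/2}\rangle\le1$. Subtracting the same identity for the Gaussian case, where $b=0$, we obtain

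$$
\overline b=\frac2\pi\lim_{U\to\infty}\int_0^U\mathcal J_u[F]\,du,\qquad
F(\lambda)=\mathrm{Re}\ \overline{\zeta^{-1}e^{(m\zeta-\lambda)s}} . \tag{8}
$$

In Eq. (8) the bar is the average over $s$, which is uniform on $[0,1]$ for Eq. (4) and exponential for Eq. (5). Since $\langle T_+\rangle\le(1-\overline b)/2$, it suffices in both cases to determine the sign of $\overline b$.

For the exponential average, $F=\mathrm{Re}\,[\zeta(1+\lambda-m\zeta)]^{-1}$, and

$$
F^{[2]}(\lambda)=\mathrm{Re}\,\frac1{\zeta\,(1-m\zeta^2)^2\,(1+\lambda-m\zeta)} .
$$

The argument of the denominator is less than $\pi/2$. For $m\le4/3$ it is at least

$$
-(\arctan4u-\arctan2u)-2\arctan\frac{u}{u^2+1/2}\ >\ -\arctan\frac1{\sqrt8}-2\arctan\frac1{\sqrt2}=-\frac\pi2 .
$$

The inequality is strict because the two terms are extremal at different $u$. Hence $F^{[2]}>0$, and Eq. (5) follows from Eqs. (7) and (8).

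For a fixed window, put $\theta=mu$ and $\psi=\arctan(1/2u)$. Then

$$
F(\lambda)=\frac1{|\zeta|}\int_0^1e^{(m/2-\lambda)s}\sin(\theta s+\psi)\,ds . \tag{9}
$$

Let $m\le1/2$. For $\theta\le3$ the sine is positive, because $\psi<\min(\pi/2,1/4\theta)$. There $F$ is strictly convex, so $\mathcal J_u[F]\ge0$, with equality only in the Gaussian case. For larger $\theta$ convexity fails, and $F^{[2]}$ takes negative values when $\theta$ is near a multiple of $2\pi$.

The main step is to show that these frequencies are outweighed by their neighbours. For $\beta>0$ define

$$
R_\beta(u)=\frac{(\Lambda+\beta)^2}{\Lambda^3}\,\mathcal J_u\Big[\frac1{\lambda+\beta}\Big]\ \ge0,\qquad N(\lambda)=\Lambda^3F^{[2]}(\lambda).
$$

Applying Eq. (7) to $F$ minus a multiple of $(\lambda+\beta)^{-1}$ gives, for $c$ of either sign,

$$
N(\lambda)\ge\frac c{\lambda+\beta}\ \text{ for all }\lambda\ge0\quad\Longrightarrow\quad\mathcal J_u[F]\ge c\,R_\beta(u). \tag{10}
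$$

In Secs. I and II we prove a Harnack-type inequality that links different frequencies. For $h>0$, $u-h\ge1/2$ and $\kappa=1+4h^2$,

$$
R_{\kappa\beta}(u+h)+R_{\kappa\beta}(u-h)\ \ge\ \frac2\kappa\,R_\beta(u). \tag{11}
$$

It holds with the same constants for every system, and this is what makes Eq. (4) universal.

The remaining ingredient concerns only the explicit function (9). Let $\vartheta=\theta+2\psi$, and let $\delta$ be the distance from $\vartheta$ to $2\pi\mathbb Z$. In Sec. III we prove that for $m\le1/2$, $\theta\ge3$ and all $\lambda\ge0$,

$$
N(\lambda)\ge\frac{2.4\,m}{\lambda+2.4}\qquad\text{if }\delta\ge1.75\sqrt m, \tag{12a}
$$

$$
N(\lambda)\ge0\qquad\text{if }\delta\ge1.08\sqrt m, \tag{12b}
$$

$$
N(\lambda)\ge-\frac{m^2/8}{\lambda+\beta}\qquad\text{for every }\delta\text{ and }0<\beta\le m/15. \tag{12c}
$$

By Eq. (12b), negative contributions to Eq. (8) can come only from the intervals $I_k$ of $u$ on which $\theta\ge3$ and $|\vartheta-2\pi k|<1.08\sqrt m$, with $k\ge1$. On them $\theta>5.4$. We take $h=3/\sqrt m$, which shifts $\theta$ by $3\sqrt m<2.2$, so the shifted points still have $\theta>3$. In this range $d\vartheta/d\theta=1-1/\Lambda$ lies in $[17/18,1]$. The translates $I_k\pm h$ therefore satisfy

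$$
1.75\sqrt m\le\pm(\vartheta-2\pi k)\le4.08\sqrt m<\pi .
$$

Thus $I_k$ and its two translates are disjoint, all three lie in the cell $|\vartheta-2\pi k|<\pi$, and Eq. (12a) holds on the translates.

We have $36/m\le\kappa\le36.5/m$, so $\beta=2.4/\kappa$ is at most $m/15$. For $u\in I_k$, Eqs. (10)–(12) give

$$
\mathcal J_{u-h}[F]+\mathcal J_u[F]+\mathcal J_{u+h}[F]\ \ge\ \Big(\frac{4.8\,m}{\kappa}-\frac{m^2}8\Big)R_\beta(u)\ \ge\ 0,
$$

since $4.8/36.5>1/8$. Letting $U\to\infty$ through the ends of the cells, we conclude that

$$
\overline b\ \ge\ \frac2\pi\int_0^{3/m}\mathcal J_u[F]\,du\ \ge\ 0 .
$$

This proves Eq. (4), together with its equality case.

The non-monotonic behaviour reported in Ref. [14] is a consequence. Consider a diffusion for which $v$ is non-constant and positive almost everywhere. Since $d\Sigma=v\,dt+\sqrt{2v}\,dW$ [7], the variable $(\Sigma_s-\sigma s)/\sqrt s$ tends to a symmetric law without atoms as $s\to0$. Hence $\langle T_+\rangle\to1/2$ at short times. It also tends to $1/2$ at long times whenever a non-degenerate central limit theorem holds. By Eq. (4) and continuity, it then attains a minimum below $1/2$ at a finite time. For the three experimental settings of Ref. [14], Eq. (4) covers windows up to about $4.5$, $2.3$ and $1.5$ ms, comparable to the two relaxation times of that system.

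**Counterexamples:** None of the three restrictions in Eq. (4) can be removed. The calculations are in Sec. IV.

1. *Other currents.* In the stochastic sliding parabola model of Ref. [14], for any parameters and any given $t$, some current with linear weights and positive mean has negative skewness and $\langle T_+\rangle>1/2$.
2. *Large dissipation.* For every $\sigma t>9\pi/4$ there is a smooth diffusion whose entropy production has $\langle T_+\rangle>1/2$. Equation (5) can likewise fail for every $\sigma\langle\mathcal T\rangle>4$, and the skewness can be negative for every $\sigma t>6$.
3. *A single final time.* For every value of $\sigma t$, however small, there is a biased random walk with $P(\Sigma_t>\sigma t)>1/2$. Its skewness is positive, so skewness alone does not determine the bias.

In summary, entropy production in any of these steady states is biased below its average over windows in which it is small enough. The largest universal threshold lies between $1/2$ and $9\pi/4$ for a fixed window, and between $4/3$ and $4$ for an exponential duration. We have not determined either value. Our argument also does not address the time of the maximum or the growth of the bias with driving, both of which were studied in Ref. [14]. It would be interesting to know whether Eq. (4) extends to all $t$ when little entropy is produced per relaxation time.

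# Supplemental material

## I. Spectral representation and Harnack inequality for overdamped diffusions

Write $|\mathbf z|_D^2=\bar{\mathbf z}\cdot D\mathbf z$, and define the quadratic forms

$$
\mathcal E_u[f]=\int p\,\Big(|\nabla f-iu\,\mathbf d f|_D^2+\frac v4|f|^2\Big),\qquad \mathcal V[f]=\int p\,v|f|^2 . \tag{S1}
$$

Their common domain consists of the $f\in L^2(p)$ with $\int p\,(|\nabla f|_D^2+v|f|^2)<\infty$. It contains the constants because $\sigma<\infty$. Smooth functions of compact support are dense in it because $D$ is bounded. Let $H_u\ge0$ be the self-adjoint operator of $\mathcal E_u$, and let $\mu_u$ be its spectral measure in the unit vector $1$.

The reversible process obtained by setting $\boldsymbol\nu=0$ is recurrent, since $p$ is normalized and $D$ is bounded. By Girsanov's theorem, our process has path density $\exp(\frac12\Sigma_s-\frac14\int_0^sv)$ with respect to it. The Itô–Stratonovich correction vanishes here because $\nabla\cdot(p\boldsymbol\nu)=0$. Denoting the reversible average by $\langle\cdot\rangle_0$, we find

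$$
\langle e^{-\zeta\Sigma_s}\rangle=\big\langle e^{-iu\Sigma_s-\frac14\int_0^sv}\big\rangle_0=\langle1,e^{-sH_u}1\rangle .
$$

The last equality is the Feynman–Kac–Itô formula [17]. It follows from Itô's formula on bounded domains with absorbing boundary, and then by exhaustion. This is the first part of Eq. (6).

The forms have two properties, which we state using the associated sesquilinear forms:

$$
\mathcal E_u[1,f]=n\,\mathcal V[1,f],\qquad\mathcal V[1]=\sigma, \tag{S2}
$$

$$
\mathcal E_{u+h}[f]+\mathcal E_{u-h}[f]=2\mathcal E_u[f]+2h^2\mathcal V[f]\le2\kappa\,\mathcal E_u[f]. \tag{S3}
$$

Equation (S2) uses $\int p\,\boldsymbol\nu\cdot\nabla f=0$. Equation (S3) holds because $\mathcal E_u$ is quadratic in $u$ with leading coefficient $\mathcal V$, and $\mathcal V\le4\mathcal E_u$.

By Eq. (S2), $\mu_u$ has mean $\mathcal E_u[1]=\Lambda$. It is a point mass exactly when $H_u1=\Lambda$, that is, when $v=\sigma$ everywhere.

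To prove Eq. (11), we start from the variational formula for the resolvent,

$$
\int\frac{d\mu_u}{\lambda+\beta}=\sup_f\big\{2\,\mathrm{Re}\langle f\rangle-\mathcal E_u[f]-\beta\langle|f|^2\rangle\big\}. \tag{S4}
$$

Substituting $f=(1-ng)/(\Lambda+\beta)$ and using Eq. (S2) gives

$$
\sigma^3n\,R_\beta(u)=\sup_g\big\{2\ell[g]-\mathcal E_u[g]-\beta\langle|g|^2\rangle\big\},\qquad
\ell[g]=\mathrm{Re}\big(\mathcal V[1,g]-\sigma\langle g\rangle\big). \tag{S5}
$$

The functional $\ell$ depends on neither $u$ nor $\beta$.

Let $n_\pm=\frac14+(u\pm h)^2$ and $w_0=n_+^{-1/2}+n_-^{-1/2}$. We apply Eq. (S5) at $(u\pm h,\kappa\beta)$ with the trial function $\sqrt{n_\pm}\,g$, divide by $n_\pm$, and add the two inequalities. By Eq. (S3),

$$
\sigma^3\big[R_{\kappa\beta}(u+h)+R_{\kappa\beta}(u-h)\big]\ge2w_0\,\ell[g]-2\kappa\big(\mathcal E_u[g]+\beta\langle|g|^2\rangle\big).
$$

The supremum of the right side over $g$ is $(w_0^2/2\kappa)\,\sigma^3nR_\beta(u)$. The function $(\frac14+u^2)^{-1/2}$ is convex for $u\ge1/2$, so $w_0^2\ge4/n$. This proves Eq. (11).

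## II. Extension to continuous time Markov jump processes

Let $q_{ij}=\pi_i\Gamma_{ij}$ and $c_{ij}=(q_{ij}-q_{ji})/a_{ij}$, with $c_{ij}=q_{ij}$ if $a_{ij}=0$. To each connected pair $i<j$ we attach an interval $[0,1]$. We consider functions $f$ on these intervals with square-integrable derivative and with end values $f_i$ and $f_j$. Define

$$
\mathcal E_u[f]=\sum_{i<j}c_{ij}\int_0^1\Big(|f'-iu\,a_{ij}f|^2+\frac{a_{ij}^2}4|f|^2\Big)dx,\qquad
\mathcal V[f]=\sum_{i<j}c_{ij}a_{ij}^2\int_0^1|f|^2dx .
$$

The averages $\langle f\rangle=\sum_i\pi_if_i$ and $\langle|f|^2\rangle$ involve only the end values. Equation (S3) holds as before. Equation (S2) holds because conservation of probability gives $\sum_{i<j}(q_{ij}-q_{ji})(f_j-f_i)=0$.

Now minimize $\mathcal E_u$ at fixed end values. On each interval the minimizer is $e^{iua_{ij}x}$ times a combination of $e^{\pm a_{ij}x/2}$, or is linear if $a_{ij}=0$. Its contribution is

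$$
\frac{q_{ij}+q_{ji}}2\big(|f_i|^2+|f_j|^2\big)-2\sqrt{q_{ij}q_{ji}}\ \mathrm{Re}\big(\bar f_i\,e^{-iua_{ij}}f_j\big).
$$

By stationarity these terms add up to $\sum_i\pi_i\bar f_i(H_uf)_i$, where

$$
(H_uf)_i=\sum_j\Gamma_{ij}\big(f_i-e^{-\zeta a_{ij}}f_j\big)
$$

is minus the tilted generator. Hence $H_u$ is self-adjoint and non-negative, and $\langle e^{-\zeta\Sigma_s}\rangle=\langle1,e^{-sH_u}1\rangle$.

The mean of $\mu_u$ is the minimum of $\mathcal E_u$ with all end values equal to $1$. This is strictly less than $\mathcal E_u[1]=\Lambda$, because a constant is not the minimizer when $a_{ij}\neq0$. Finally, Eq. (S4) remains valid, since its supremum includes the minimization over the intervals. The proof of Eq. (11) therefore applies without change.

## III. Estimates of the kernel for a fixed window

Here we prove Eq. (12). Let $m\le1/2$ and $\theta\ge3$, and put

$$
\epsilon=m/2,\qquad\omega=m\zeta=\epsilon+i\theta,\qquad y=\lambda-\epsilon,\qquad G=\Lambda F .
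$$

We use the relations

$$
\Lambda=\frac{|\omega|^2}m\ge18,\qquad\psi\le\frac\epsilon\theta\le\frac1{12},\qquad|\omega|=2\Lambda\sin\psi,\qquad\Lambda-\omega=\Lambda e^{-2i\psi}.
$$

With $\rho=|\omega|/|\lambda-\omega|$ and $\alpha=\arctan(y/\theta)-\psi$, Eq. (9) becomes

$$
G(\lambda)=\mathrm{Re}\Big[\bar\omega\,\frac{1-e^{\omega-\lambda}}{\lambda-\omega}\Big]=\rho\big[\cos\alpha-e^{-y}\cos(\theta-\alpha)\big]. \tag{S6}
$$

### A. The range $\lambda\ge2$

We show that the bound in Eq. (12a) holds here for every $\delta$. We have $(e^{-\lambda s})^{[2]}=\int_0^s r\,e^{-\Lambda r-\lambda(s-r)}dr$. Inserting this in the definition of $N$ and integrating at fixed $s-r$ gives

$$
N=\mathrm{Re}\Big\{\bar\omega e^{4i\psi}\Big[\frac1{\lambda-\omega}-\frac{e^{\omega-\lambda}}{\lambda-\omega}-e^{\omega}\int_0^1\big(1+(\Lambda-\omega)r\big)e^{-\Lambda r-\lambda(1-r)}dr\Big]\Big\}. \tag{S7}
$$

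Let $w=\theta^2/(\theta^2+y^2)$, so that $1/w\le1+y^2/9\le1+\lambda^2/9$. Note that $\cos5\psi\ge0.91$ and $|\omega|\sin5\psi\ge\epsilon(5-20\psi^2)\ge2.43m$. The first term of Eq. (S7) is therefore

$$
\frac{|\omega|(\theta\cos5\psi+y\sin5\psi)}{\theta^2+y^2}\ \ge\ 0.91w+(1-w)\frac{2.43m}y\ \ge\ \frac{2.43m}{\lambda+2.4}+0.63w .
$$

The moduli of the other contributions are bounded as follows.

- The second term is at most $\rho e^{-y}=\sqrt w\,e^{-y}/\cos\psi\le0.21w$. Here we used that $e^{-y}\sqrt{1+y^2/9}$ is decreasing and $y\ge1.75$.
- The part $r\le1/2$ of the third term is at most $2e^\epsilon(|\omega|/\Lambda)e^{-\lambda/2}\le0.43e^{-\lambda/2}\le0.23w$. Here we used that $e^{-\lambda/2}(1+\lambda^2/9)$ is decreasing.
- The part $r\ge1/2$ is at most $e^\epsilon|\omega|(1+\Lambda/2)e^{-\Lambda/2}/\lambda$. Since $|\omega|\le m\Lambda/3$ and $\Lambda\ge18$, this is at most $0.01m/\lambda\le0.03m/(\lambda+2.4)$.

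Adding these estimates gives $N\ge2.4m/(\lambda+2.4)$.

### B. The range $0\le\lambda\le2$

Let $G_{\rm tan}$ be the tangent of $G$ at $\Lambda$, so that

$$
N=\frac{G-G_{\rm tan}}{(1-\lambda/\Lambda)^2}.
$$

In particular, $N\ge G-G_{\rm tan}$ whenever the latter is non-negative.

The tangent of $\mathrm{Re}[\bar\omega/(\lambda-\omega)]$ is $2\sin\psi\,[\sin3\psi+(1-\lambda/\Lambda)\sin5\psi]$, which is at most $16\psi^2$. The tangent of the exponential term in Eq. (S6) has modulus at most $2\sin\psi\,(\Lambda+2)e^{\epsilon-\Lambda}$. This is less than $0.1\psi^2$, because $\psi\ge3/(2\Lambda)$. Thus

$$
G_{\rm tan}\le16.1\,\psi^2 .
$$

Suppose first that $\theta\le4.5$. Then $-1/6\le\alpha\le2/3$, so $\cos(\theta-\alpha)\le0$, and

$$
G\ge\rho\cos\alpha=\frac{\theta^2+\epsilon y}{\theta^2+y^2}\ge\frac9{13}.
$$

Hence $N\ge9/13-16.1/144>1/2\ge m$. This implies the bound in Eq. (12a) for every $\delta$.

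From now on $\theta\ge4.5$, so $\psi\le m/9$. Put $\xi=\alpha+2\psi$. Since the arctangent is increasing with slope at most one, $0\le\xi\le\lambda/4.5$. We also have

$$
\theta-\alpha=\vartheta-\xi,\qquad\cos\alpha\ge1-2\psi^2-\frac{\lambda^2}{40.5},\qquad\frac1\rho\le1+\frac{\lambda^2}{40.5},
$$

where the last bound follows from $|\lambda-\omega|^2\le|\omega|^2+\lambda^2$. Equation (S6) now gives

$$
\frac{G-G_{\rm tan}}\rho\ \ge\ 1-18.1\psi^2-\frac{\lambda^2}{38}-e^{\epsilon-\lambda}\cos(\vartheta-\xi). \tag{S8}
$$

Assume that $\delta\ge\delta_*$, with $0<\delta_*\le1.3$. Concavity of the cosine and $\tan\delta_*<4.5$ give

$$
\cos(\vartheta-\xi)\le\cos\delta_*+\xi\sin\delta_*\le(1+\lambda)\cos\delta_* .
$$

On $[0,2]$ we have $(1+\lambda)e^{-\lambda}\le1-\lambda^2/7$. Since $\cos\delta_*>7/38$, Eq. (S8) yields

$$
\frac{G-G_{\rm tan}}\rho\ \ge\ 1-0.224m^2-e^{m/2}\cos\delta_* . \tag{S9}
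$$

We multiply the bounds $e^{m/2}\le1+m/2+0.137m^2$ and $\cos\delta_*\le1-\delta_*^2/2+\delta_*^4/24$. For $m\le1/2$ this gives

$$
e^{m/2}\cos(1.08\sqrt m)\le1-0.083m-0.097m^2,
$$

$$
e^{m/2}\cos(1.75\sqrt m)\le1-1.03m-0.224m^2 .
$$

For $\delta_*=1.08\sqrt m$ the right side of Eq. (S9) is positive, which proves Eq. (12b). For $\delta_*=1.75\sqrt m$ it is at least $m$. Then $N\ge\rho m\ge2.4m/(\lambda+2.4)$, which proves Eq. (12a).

It remains to prove Eq. (12c) when $\delta<1.08\sqrt m$. In this case $\vartheta>2\pi-0.77$, so $\theta>5.4$, $\Lambda>58$ and $18.1\psi^2\le0.078m$. The right side of Eq. (S8) is at least the concave function

$$
\varphi(\lambda)=1-0.078m-\frac{\lambda^2}{38}-e^{m/2-\lambda}.
$$

It satisfies

$$
\varphi(0)\ge-0.647m,\qquad\varphi(0.6m)\ge0.022m-0.015m^2>0,\qquad\varphi(2)>0 .
$$

Hence $N\ge0$ on $[0.6m,2]$. On $[0,0.6m]$ we bound $\varphi$ below by its chord and use $\rho/(1-\lambda/\Lambda)^2\le1.013$. This gives $N\ge-1.1(0.6m-\lambda)$. For $\beta\le m/15$, we conclude that

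$$
(\lambda+\beta)N\ \ge\ -\frac{1.1}4(0.6m+\beta)^2\ \ge\ -\frac{1.1}9m^2\ >\ -\frac{m^2}8 .
$$

This completes the proof of Eq. (12).

## IV. Calculations for the counterexamples

### A. Currents in the stochastic sliding parabola model

This model is a two-dimensional linear diffusion with $\sigma>0$ and real relaxation rates $1/\tau$ and $1/\tau_0$. Choose coordinates $\mathbf z$ with unit stationary covariance, and write the drift as $-M\mathbf z$. The matrix $M$ is not symmetric, since otherwise $\boldsymbol\nu=0$. Its eigenvalues are real, so it is not normal either. Thus $B=M^TM-MM^T$ is symmetric, traceless and non-zero, and $B^2=b_0^2I$ with $b_0>0$.

The correlation matrix is $K=\langle\mathbf z_t\mathbf z_0^T\rangle=e^{-Mt}=\gamma_0I+\gamma_1M$. Since the eigenvalues of $M$ are real, $\gamma_1\ne0$ for all $t>0$. Consider the current

$$
J_0=\int_0^t2B\mathbf z\circ d\mathbf z=\mathbf z_t^TB\mathbf z_t-\mathbf z_0^TB\mathbf z_0 .
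$$

It has zero mean, and Wick's theorem gives its third cumulant,

$$
C_3=24b_0^2\,\mathrm{tr}\big[B(KK^T-K^TK)\big]=-48\,b_0^4\gamma_1^2<0 .
$$

Diagonalizing, we write $J_0=\sum_{j=1}^4l_jZ_j^2$ with independent standard normal variables $Z_j$. Here $\sum_jl_j=0$ and $8\sum_jl_j^3=C_3$. It follows that for $k>0$,

$$
\mathrm{Im}\prod_{j=1}^4(1-2ikl_j)=\frac{C_3k^3}3<0 .
$$

The argument of this product therefore stays in $(-\pi,0)$. Its inverse square root is $\langle e^{ikJ_0}\rangle$, which thus has positive imaginary part. The inversion formula [18] gives

$$
P(J_0>0)=\frac12+\frac1\pi\int_0^\infty\mathrm{Im}\langle e^{ikJ_0}\rangle\,\frac{dk}k>\frac12\qquad\text{for all }t>0 .
$$

Now let $J=J_0+\eta\Sigma$ with $\eta>0$. This current has linear weights and positive mean. At any given $t$ and for small $\eta$, it inherits from $J_0$ both negative skewness and $\langle T_+\rangle>1/2$, by dominated convergence.

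### B. Entropy production in a shear flow

On the unit torus, let

$$
dx_1=\sqrt{2D_1}\,dW_1,\qquad dx_2=g(x_1)\,dt+\sqrt2\,dW_2 ,
$$

with $g$ smooth. The stationary density is uniform, and $v=g^2$. As $D_1\to0$, the process $\Sigma_s$ conditioned on $x_1(0)$ tends to a Brownian motion with mean $g^2s$ and variance $2g^2s$.

At fixed $\sigma$, let $g^2$ approach a function that vanishes on a fraction $r$ of the circle and equals $\sigma/(1-r)$ elsewhere. With $\Phi$ the normal distribution function,

$$
P(\Sigma_s>\sigma s)\to(1-r)\,\Phi\Big(r\sqrt{\frac{\sigma s}{2(1-r)}}\Big)=\frac12+\frac r2\Big(\sqrt{\frac{\sigma s}\pi}-1\Big)+O(r^2).
$$

The uniform average of the last bracket is $\frac23\sqrt{m/\pi}-1$, which is positive for $m>9\pi/4$. Its exponential average is $\frac12\sqrt m-1$, which is positive for $m>4$. The third cumulant of $\Sigma_t$ tends to $r\,m^2(6-m)+O(r^2)$, which is negative for $m>6$. For small $r$ these strict inequalities persist for smooth $g$ and small $D_1>0$.

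### C. A biased random walk at a single time

For a uniform walk on a ring with affinity $a>0$ per step, $\Sigma_t=aX$, where $X$ is the net number of steps. At $\sigma t=m$, the mean of $X$ is $X_0=m/a$ and its variance is $V=X_0\coth(a/2)$. The third cumulant of $\Sigma_t$ is $ma^2>0$.

Fix $m$ and choose $a$ so that $X_0=j-\frac14$ for a positive integer $j$. Then $\Sigma_t<m$ exactly when $X\le j-1$, and ties do not occur. Fourier inversion gives

$$
P(\Sigma_t<m)-\frac12=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos k)}\,\frac{\sin\big[X_0(k-\sin k)-k/4\big]}{2\sin(k/2)}\,dk .
$$

As $j\to\infty$ we have $V\sim2X_0^2/m$, so $X_0/V\to0$. After rescaling $k$ by $V^{-1/2}$, dominated convergence shows that the right side equals

$$
-\frac{1+o(1)}{4\sqrt{2\pi V}} .
$$

Hence $P(\Sigma_t>\sigma t)>1/2$ for all large $j$.
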